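\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmletter}{Theorem}
\newtheorem{corletter}[thmletter]{Corollary}
\renewcommand*{\thethmletter}{\Alph{thmletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}

\title{Surface braid groups and injective metric spaces}
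\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which braid groups of compact orientable surfaces on $n\geq3$
strands ($n\geq4$ for the torus) act properly and coboundedly on an injective
metric space. This happens precisely if the surface $\Sigma$ is a sphere with
at most three holes. For every other surface, no finite index subgroup of
$\B_n(\Sigma)\times\ZZ^k$ admits such an action. In particular, these braid
groups are not virtually Helly, and no free abelian direct factor turns them
into Garside groups. This is in contrast to Artin braid groups, which are
Helly, and to mapping class groups, which admit such actions.
\end{abstract}

\maketitle

\section{Introduction}

The braid group $\B_n(\Sigma)$ of a surface $\Sigma$ is the fundamental group
of the space of unordered configurations of $n$ points in $\Sigma$. For a
hyperbolic surface, it contains the Artin braid group and is itself a normal
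subgroup of a mapping class group. Both of these neighbors are non-positively
curved in an $\ell^\infty$ sense. Huang--Osajda \cite{HO} proved that Artin
braid groups, and more generally Garside groups, are Helly.
Haettel--Hoda--Petyt \cite{HHP} proved that mapping class groups are
\emph{coarsely injective}, i.e.\ they act properly and coboundedly on injective
metric spaces. Every Helly group is coarsely injective.

Chalopin, Chepoi, Genevois, Hirai and Osajda asked which mapping class groups
and Artin groups are virtually Helly \cite[Problem 9.1]{CCGHO}. We answer the
corresponding question for the surface braid groups between them. The question
has a Garside-theoretic side as well. Bellingeri--Godelle \cite{BG} tried to
carry Garside's method over to surface braids, and noted that in higher genus
the trivial center rules out a Garside structure. Haettel--Huang \cite{HH}
showed that this objection can disappear after adding a direct factor:
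$\B_1(\Sigma)\times\ZZ=\pi_1(\Sigma)\times\ZZ$ is a Garside group for every
compact orientable surface.

Earlier obstructions to coarse injectivity are due to Hoda \cite{Hoda} for
crystallographic groups and to Haettel \cite{Haettel} for special linear groups.
Both use a finite group of symmetries of a flat, and such symmetries are lost in
a suitable subgroup of finite index. We use instead the way in which different
flats meet.

\subsection*{Main results}

An isometric action of a group $G$ assigns to each $g\in G$ its stable
translation length $\|g\|$. Our first result describes this function on abelian
subgroups of maximal rank.

\begin{thmletter}\label{thm:flats}
Let $G$ act properly and coboundedly on an injective metric space, and suppose
that $\cd G\leq N$ with $N\geq3$. Let $A,A'\leq G$ be isomorphic to $\ZZ^N$.
\begin{enumerate}[\textup{(\arabic*)}]
\item There are linear coordinates $x_1,\dots,x_N$ on $A\otimes\RR$, unique up
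to order and signs, such that $\|\cdot\|=\max_a|x_a|$.
\item Up to order and signs, the coordinates of $A$ and $A'$ agree on
$A\cap A'$.
\item If $A$ branches off $A'$ (Definition \textup{\ref{def:branch}}), then
$A\cap A'$ spans a hyperplane of the form $x_a=0$ or $x_a=\pm x_b$.
\end{enumerate}
\end{thmletter}

The first part is a variant of results of J{\o}rgensen--Lang \cite{JL}, and like
them we rely on Dress's criterion for combinatorial dimension \cite{Dress}. The
other two parts lead to the main result of this article.

\begin{thmletter}\label{thm:main}
Let $\Sigma$ be a compact connected orientable surface. Let $n\geq3$, and let
$n\geq4$ if $\Sigma$ is the torus. The following are equivalent:
\begin{enumerate}[\textup{(\arabic*)}]
\item $\B_n(\Sigma)$ is coarsely injective.
\item For some $k\geq0$, a finite index subgroup of $\B_n(\Sigma)\times\ZZ^k$ is
coarsely injective.
\item $\Sigma$ has genus zero and at most three boundary components.
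\end{enumerate}
\end{thmletter}

The implication from (3) to (1) follows from \cite{HO,HHP}. What is new is the
implication from (2) to (3). We do not decide the case of two strands, nor that
of three strands on the torus.

\begin{corletter}\label{cor:main}
Let $\Sigma$ and $n$ be as in Theorem \textup{\ref{thm:main}}, and suppose that
$\Sigma$ has positive genus or at least four boundary components. Then, for
every $k\geq0$, no finite index subgroup of $\B_n(\Sigma)\times\ZZ^k$ is Helly,
hierarchically hyperbolic, or a weak Garside group of finite type.
\end{corletter}

In particular, the theorem of Haettel--Huang does not extend from one strand to
three in higher genus. Moreover, there is a real fiber-type arrangement of $13$
hyperplanes in $\CC^4$ whose group is not virtually Helly (Example
\ref{ex:arr}), whereas the groups of real simplicial arrangements are Helly
\cite{HO}.

\subsection*{Overview}

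Section \ref{sec:inj} collects the facts on injective spaces that we need, and
Section \ref{sec:flats} proves Theorem \ref{thm:flats}. In Section
\ref{sec:braids} we let $n$ strands run along parallel copies of a simple closed
curve. The resulting flat branches along $n+1$ hyperplanes, and this forces
certain coordinates of certain braids to be large. Section \ref{sec:proof}
contains the proof of Theorem \ref{thm:main}. There we let the curve vary over
the slopes of a one-holed torus or a four-holed sphere. Each of the relevant
coordinates is either zero or comparable to the length of the curve. On the other
hand, its ratio to the length extends to a continuous odd function on the circle
of directions. This will give a contradiction.

\section{Injective spaces and stable norms}\label{sec:inj}

\begin{definition}[{Coarsely injective groups, \cite{HHP}}]
A metric space $X$ is \emph{injective} if every family of closed balls
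$B(x_i,r_i)$ with $r_i+r_j\geq d(x_i,x_j)$ for all $i,j$ has a common point. An
isometric action of $G$ on $X$ is \emph{proper} if $\{g\mid d(o,go)\leq r\}$ is
finite for all $o\in X$ and $r>0$. A group is \emph{coarsely injective} if it
acts properly and coboundedly on an injective space.
\end{definition}

This property passes to subgroups of finite index.

\begin{example}\label{ex:known}
Helly groups are coarsely injective \cite[Theorem 1.5]{CCGHO}, and weak Garside
groups of finite type are Helly \cite{HO}. Hierarchically hyperbolic groups,
among them the mapping class groups of surfaces of finite type, are coarsely
injective \cite[Theorem A and Proposition 1.1]{HHP}.
\end{example}

Let $\Delta(X)$ be the set of functions $f\colon X\to\RR$ with
$f(x)+f(y)\geq d(x,y)$ for all $x,y$. An injective space is its own injective
hull, so Dress's retraction onto the hull takes the following form.

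\begin{proposition}[{\cite[Propositions 3.1 and 3.7]{Lang}}]\label{prop:center}
If $X$ is injective, there is a map $p\colon\Delta(X)\to X$ such that
\[
d(p(f),x)\leq f(x),\qquad d(p(f),p(f'))\leq\sup|f-f'|,\qquad
p(f\circ g^{-1})=g\,p(f)
\]
for all $f,f'\in\Delta(X)$, all $x\in X$ and all isometries $g$ of $X$.
\end{proposition}

For the rest of this section and in Section \ref{sec:flats}, let $G$ act properly
and coboundedly on an injective space $X$, and fix $o\in X$. Since $X$ is
geodesic, $G$ is finitely generated and $d(g,h):=d(go,ho)$ is quasi-isometric to
a word metric. The \emph{stable length} $\|g\|:=\lim_m d(1,g^m)/m$ is invariant
under conjugation and satisfies $\|g\|\leq d(1,g)$.

Fix a non-principal ultrafilter $\omega$. For a sequence $r_\nu\to\infty$, let
$G_\omega$ be the asymptotic cone $\lim_\omega(G,d/r_\nu,1)$. For $H\leq G$, let
$H_\omega\subseteq G_\omega$ consist of the points represented by sequences in
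$H$. All statements below hold for every choice of $(r_\nu)$.

\begin{lemma}\label{lem:norm}
Let $A\leq G$ be free abelian of finite rank. Then $\|\cdot\|$ extends to a norm
on $E_A:=A\otimes\RR$, and $(a_\nu)\mapsto\lim_\omega a_\nu/r_\nu$ is an isometry
$A_\omega\to E_A$.
\end{lemma}

\begin{proof}
On $A$ the stable length is homogeneous and subadditive, so it extends to a
seminorm. The space $X$ has an equivariant conical bicombing
\cite[Proposition 3.8]{Lang}, so $G$ is semihyperbolic. Hence $A$ is undistorted
\cite[Theorem III.$\Gamma$.4.10]{BH}, and the seminorm is a norm. Given
$\eps>0$, there are finitely many elements of $A$ such that every long $a\in A$
lies within word distance $\eps\|a\|$ of a power of one of them. Thus
$d(1,a)=\|a\|+o(\|a\|)$, which gives the last claim.
\end{proof}

We identify $E_A$ with $A_\omega$. The next notion is a reformulation of the
configurations that appear in Dress's criterion \cite[Theorem 9]{Dress}.

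\begin{definition}[Crosses]
A \emph{cross of size $m$} in a metric space consists of $m$ pairs of points
$y_a^+,y_a^-$ with \emph{weights} $w_a^\pm>0$ such that
\[
d(y_a^+,y_a^-)=w_a^++w_a^-\quad\text{and}\quad
d(y_a^\eps,y_b^{\eps'})<w_a^\eps+w_b^{\eps'}
\quad\text{for $a\neq b$ and all signs $\eps,\eps'$.}
\]
\end{definition}

\begin{lemma}\label{lem:tree}
A metric space without a cross of size two embeds isometrically in an
$\RR$-tree.
\end{lemma}

\begin{proof}
It suffices to check the four point condition \cite{Dress}. Suppose that
$s:=d(y,y')+d(z,z')$ exceeds both $d(y,z)+d(y',z')$ and $d(y,z')+d(y',z)$. Choose
weights with $w_y+w_{y'}=d(y,y')$ and $w_z+w_{z'}=d(z,z')$ such that
\[
d(y,z)<w_y+w_z<s-d(y',z'),\qquad d(y,z')<w_y+w_{z'}<s-d(y',z).
\]
This is possible, since the two sums can be prescribed independently. We have
$2w_y>d(y,z)+d(y,z')-d(z,z')\geq0$, and likewise for the other weights. So we
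have found a cross.
\end{proof}

\section{Flats in coarsely injective groups}\label{sec:flats}

Fix $N\geq3$. The braid groups of closed surfaces have cohomological dimension
larger than the rank of their flats. For this reason we impose the dimension
bound of Theorem \ref{thm:flats} only on centralizers.

\begin{definition}[Thin centralizers and flats]
The centralizer $C$ of a finite subset of $G$ is \emph{thin} if $\cd C\leq N$, or
if $C$ is finitely generated and quasi-isometric to $\HH^2\times\RR^{N-1}$. A
\emph{flat} is a subgroup $A\cong\ZZ^N$ of a thin centralizer.
\end{definition}

\subsection{A bound on the size of crosses}

Compare \cite{JL} for the relation between such bounds and asymptotic rank.

\begin{proposition}\label{prop:cross}
If $C$ is a thin centralizer, then $C_\omega$ contains no cross of size $N+1$.
\end{proposition}

\begin{proof}
Let $C$ be the centralizer of the finite set $U$. Suppose that $y_a^\pm$, for
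$0\leq a\leq N$, is a cross in $C_\omega$. Choose $\delta>0$ such that all
weights exceed $\delta$ and all strict inequalities hold with margin $2\delta$.
Represent $y_a^\pm$ by points $x_a^\pm=x_{a,\nu}^\pm$ of the orbit $Co$. Let
$\eta_\nu$ be the largest difference between a distance among these points,
divided by $r_\nu$, and its limit. Then $\lim_\omega\eta_\nu=0$.

For $u$ in the cube $Q:=[-\delta,\delta]^{N+1}$, with the maximum metric, define
\[
f_u(x):=\min_{a,\pm}\bigl(d(x,x_a^\pm)+r_\nu(w_a^\pm\pm u_a+\eta_\nu)\bigr).
\]
By the choice of $\delta$ and $\eta_\nu$, we have $f_u\in\Delta(X)$. Put
$\phi(u):=p(f_u)$. By Proposition \ref{prop:center}, $\phi$ is
$r_\nu$-Lipschitz and
$d(\phi(u),x_a^\pm)\leq r_\nu(w_a^\pm\pm u_a+\eta_\nu)$. The triangle inequality
for $x_a^+,\phi(u),x_a^-$ then gives
\[
|d(\phi(u),x_a^+)/r_\nu-w_a^+-u_a|\leq2\eta_\nu.
\]

Each $t\in U$ moves the points of $Co$ by at most $D:=\max_{t\in U}d(o,to)$.
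Hence it changes $f_u$ by at most $D$, and it moves $\phi(u)$ by at most $D$.
Choose $g\in G$ with $go$ at uniformly bounded distance from $\phi(u)$. By
properness, the tuple $(g^{-1}tg)_{t\in U}$ takes one of finitely many values.
So $g$ lies in one of finitely many cosets $Cg_j$, and there is
$\gamma_\nu(u)\in C$ with $\gamma_\nu(u)o$ at uniformly bounded distance from
$\phi(u)$.

Define $\chi_\nu\colon C\to\RR^{N+1}$ by
$\chi_\nu(g)_a:=d(go,x_a^+)/r_\nu-w_a^+$. This map is $r_\nu^{-1}$-Lipschitz for
$d$, and we have shown the following:
\begin{enumerate}[(a)]
\item There is a finite set $\Omega\subseteq C$, independent of $\nu$, such that
$\gamma_\nu(u)^{-1}\gamma_\nu(u')\in\Omega$ whenever $|u-u'|\leq1/r_\nu$.
\item $\lim_\omega\sup_{u\in Q}|\chi_\nu\gamma_\nu(u)-u|=0$.
\end{enumerate}

Suppose that $\cd C\leq N$. By the Eilenberg--Ganea theorem
\cite[Theorem VIII.7.1]{Brown}, $C$ acts freely on a contractible simplicial
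complex $K$ of dimension at most $N$. Fix representatives for the orbits of
vertices, and let $v_0$ be one of them. Triangulate $Q$ with mesh at most
$1/r_\nu$, send each vertex $u$ to $\gamma_\nu(u)v_0$, and extend skeleton by
skeleton to a continuous map $Q\to K$. By (a), this can be done so that each
simplex with vertex $u$ is mapped into $\gamma_\nu(u)K_0$, where $K_0$ is a
finite subcomplex independent of $\nu$. Define $K\to\RR^{N+1}$ to be affine on
simplices and to send $gv$ to $\chi_\nu(g)$ for each representative $v$. By (b),
the composition $Q\to\RR^{N+1}$ is within $\delta/2$ of the inclusion for
$\omega$-almost all $\nu$. So its image contains an open set. But this image lies
in finitely many affine simplices of dimension at most $N$, a contradiction.

Suppose now that $C$ is quasi-isometric to $\HH^2\times\RR^{N-1}$. By (a), the
maps $\gamma_\nu$ converge to a Lipschitz map from $Q$ to an asymptotic cone of
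$C$ with its word metric. By (b), this map is injective. The cone is homeomorphic
to the product of an $\RR$-tree and $\RR^{N-1}$. Its compact subsets have
dimension at most $N$, so this is again a contradiction.
\end{proof}

\subsection{Coordinates}

\begin{lemma}\label{lem:coord}
For a flat $A$, there is a basis $x_1,\dots,x_N$ of the dual of $E_A$ such that
$\|v\|=\max_a|x_a(v)|$. It is unique up to order and signs.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_m$ be smooth points of the unit sphere whose supporting
functionals are pairwise distinct up to sign. Then $\|v_a\pm v_b\|<2$ for
$a\neq b$, since otherwise one functional would support both $v_a$ and
$\pm v_b$. So the pairs $\pm v_a$ with weights $1$ form a cross, and $m\leq N$.
Smooth points are dense. Hence the norm is the maximum of the absolute values of
at most $N$ functionals, and these must be a basis. They correspond to the pairs
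of opposite facets of the unit ball, which gives uniqueness.
\end{proof}

We call $x_1,\dots,x_N$ the \emph{coordinates} of $A$ and write $e_1,\dots,e_N$
for the dual basis. For a second flat $A'$, we write $x'_a$ and $e'_a$.

\begin{lemma}\label{lem:agree}
Let $A$ and $A'$ be flats in a common thin centralizer, and let $W:=E_{A\cap A'}$.
After reordering and changing signs, $x_a=x_a'$ on $W$ for all $a$.
\end{lemma}

\begin{proof}
Let $v\in W$ be a unit vector and $0\leq s<1$. Put
\[
I:=\{a\mid|x_a(v)|>s\}\quad\text{and}\quad J:=\{b\mid|x'_b(v)|\leq s\}.
\]
Consider the pairs $\pm2e_a$ for $a\in I$, with weights $2$, and the pairs
$\pm(1-s)e'_b$ for $b\in J$, with weights $1-s$. Each point of the first kind has
distance less than $2-s$ from $v$ or from $-v$. Each point of the second kind has
distance at most $1$ from both $v$ and $-v$. So two points of different kinds
have distance less than $2+(1-s)$, and the pairs form a cross. Hence
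$|I|\leq N-|J|$.

By symmetry, the two flats have equally many coordinates of absolute value
greater than $s$ at $v$. Thus $\prod_a(\xi-x_a^2)=\prod_a(\xi-x_a'^{\,2})$ as
polynomials on $\RR\times W$. The claim follows from unique factorization.
\end{proof}

\subsection{Branching}

\begin{definition}[Roots and branching]\label{def:branch}
A \emph{root} of a flat is a linear form $\pm x_a$ or $\pm x_a\pm x_b$ with
$a\neq b$. Its \emph{support} is $\{a\}$ or $\{a,b\}$, respectively. A flat $A$
\emph{branches off} a flat $A'$ if $A\cap A'$ has rank $N-1$ and there is a
non-zero homomorphism $t\colon A\to\RR$, vanishing on $A\cap A'$, such that
$d(g,A')\geq|t(g)|-\mathrm{const}$ for all $g\in A$.
\end{definition}

In this case, no point of $E_A\setminus E_{A\cap A'}$ lies in $E_{A'}$.

\begin{proposition}\label{prop:branch}
Let $A$ and $A'$ be flats in a common thin centralizer. If $A$ branches off $A'$,
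then $W:=E_{A\cap A'}$ is the kernel of a root of $A$.
\end{proposition}

\begin{proof}
Normalize the coordinates as in Lemma \ref{lem:agree}. The linear isometry
$\iota\colon E_A\to E_{A'}$ with $\iota(e_a)=e_a'$ is the identity on $W$. Write
$W=\{\sum_a\lambda_ax_a=0\}$. Call an index $a$ \emph{visible} if
$|\lambda_a|<\sum_{b\neq a}|\lambda_b|$. For such $a$, there is $v_a\in W$ with
$x_a(v_a)=1$ and $|x_b(v_a)|<1$ for $b\neq a$. Distinct visible indices satisfy
$\|v_a\pm v_b\|<2$. Moreover, for $y$ in a bounded subset of $E_A$ and large $R$,
\begin{equation}\label{eq:far}
d(y,\pm Rv_a)=d(\iota y,\pm Rv_a)=R\mp x_a(y).
\end{equation}

Suppose that all indices are visible, and pick $y\in E_A\setminus W$. Then
$y\neq\iota y$. Give $\pm Rv_a$ the weight $R\mp x_a(y)$, and give $y$ and
$\iota y$ the weight $d(y,\iota y)/2$. For large $R$, this is a cross of size
$N+1$ by \eqref{eq:far}. So some index, say $N$, is not visible, and in
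particular $\lambda_N\neq0$. If a second index $a$ is not visible, then
$|\lambda_a|=|\lambda_N|$ and all other coefficients vanish, and we are done.

It remains to treat the case that all $a<N$ are visible. Let $Y$ be the union of
the segments $[0,1]e_N$ and $[0,1]e'_N$. For large $R$, all points of $Y$ have
distance $R$ from all $\pm Rv_a$ with $a<N$. A cross of size two in $Y$, together
with these $N-1$ pairs with weights $R$, would be a cross of size $N+1$. So $Y$
embeds in an $\RR$-tree by Lemma \ref{lem:tree}. The two segments meet only in
$0$, because $e_N\notin W$. Hence $d(e_N,e'_N)=2$.

If $W\neq\ker x_N$, there is a short vector $v\in W$ with $x_N(v)>0$. Then
$d(e_N,v)=d(e'_N,v)=1-x_N(v)<1$, which is impossible. So $W=\ker x_N$.
\end{proof}

If $\cd G\leq N$, then $G$ is a thin centralizer of the empty set. So we have
proved Theorem \ref{thm:flats}.

\subsection{Coordinates along a centralizer}

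The following lemma compares the coordinates of all flats through a central
element. It uses the Busemann function of that element.

\begin{lemma}\label{lem:busemann}
Let $C$ be a thin centralizer, $A\leq C$ a flat and $c\in A$ central in $C$.
Suppose that $x_1(c)>|x_a(c)|$ for all $a\neq1$. For $h\in C$, put
\[
b(h):=\inf_{m\geq0}\bigl(d(1,hc^m)-m\|c\|\bigr)\quad\text{and}\quad
q(h):=b(h)+b(h^{-1}).
\]
\begin{enumerate}[\textup{(\arabic*)}]
\item We have $|b(h)|\leq d(1,h)$ and $b(hh')\leq b(h)+b(h')$.
\item If $A'\leq C$ is a flat containing $c$ and $h$, and $x'$ is a coordinate of
$A'$ with $x'(c)=\|c\|$, then $x'(h)\leq b(h)\leq x'(h)+q(h)$.
\item For every $\eps>0$, we have $q(h)\leq\eps\,d(1,h)$ for all but finitely
many $h\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the triangle inequality, since $c$ is central. For (2), we
have $d(1,hc^m)\geq\|hc^m\|\geq x'(h)+m\|c\|$. So $b(h)\geq x'(h)$, and likewise
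$b(h^{-1})\geq-x'(h)$.

If (3) fails, there are $h_\nu\in C$ with $r_\nu:=d(1,h_\nu)\to\infty$ and
$q(h_\nu)\geq\eps r_\nu$. We use the cone with these scales. Let $v:=c/\|c\|$, let
$R$ be large, and put $m_\nu:=\lfloor Rr_\nu/\|c\|\rfloor$. The points
$y^\pm:=\pm Rv$ are represented by $(c^{\pm m_\nu})$. Let $z^\pm$ be the points
represented by $(h_\nu c^{\pm m_\nu})$. Then
\[
d(y^\pm,z^\pm)=1\quad\text{and}\quad d(y^+,y^-)=d(z^+,z^-)=2R.
\]
Write $d(y^-,z^+)=2R+\alpha$ and $d(z^-,y^+)=2R+\beta$, so that
$|\alpha|,|\beta|\leq1$. These two distances are the limits of
$d(1,h_\nu^{\pm1}c^{2m_\nu})/r_\nu$. Hence $\alpha+\beta\geq\eps$ by the
definition of $b$. It follows that the pairs $(y^-,z^+)$ and $(z^-,y^+)$ form a
cross, with weights
\[
(R,\;R+\alpha)\quad\text{and}\quad
\bigl(R+\tfrac{\beta-\alpha}2,\;R+\tfrac{\alpha+\beta}2\bigr).
\]
All four weights are at least $R-1$. Let $\lambda:=1-\max_{a\neq1}|x_a(v)|>0$.
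For $a\neq1$, the points $\pm Re_a$ have distance at most $(2-\lambda)R+1$ from
the four points above. If $\lambda R>2$, we can add the $N-1$ pairs $\pm Re_a$
with weights $R$ and obtain a cross of size $N+1$. This contradicts Proposition
\ref{prop:cross}.
\end{proof}

\section{Flats in surface braid groups}\label{sec:braids}

In this section, $\Sigma$ is a compact connected orientable surface with
$\chi(\Sigma)<0$ that is not a pair of pants. Then the interior of $\Sigma$
contains a $\pi_1$-injective subsurface $S$ that is a one-holed torus or a
four-holed sphere. Let $n\geq3$, $k\geq0$ and
\[
N:=n+k,\qquad \widehat G:=\B_n(\Sigma)\times\ZZ^k.
\]
We assume, aiming for a contradiction, that a finite index subgroup $G$ of
$\widehat G$ acts properly and coboundedly on an injective space. After passing
to a smaller subgroup, $G$ is normal in $\widehat G$ and contained in
$\PB_n(\Sigma)\times\ZZ^k$, where $\PB_n(\Sigma)$ is the pure braid group. We
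write $Z$ both for $G\cap\ZZ^k$ and for its real span.

\subsection{Standard facts}

By \cite{FN}, forgetting all strands but the $l$-th one gives an exact sequence
\[
1\to\PB_{n-1}(\Sigma\setminus\mathrm{pt})\to\PB_n(\Sigma)
\xrightarrow{\pi_l}\pi_1(\Sigma)\to1,
\]
and the pure braid group on $m$ strands of a surface with boundary or punctures
is an iterated extension of $m$ free groups. We extend $\pi_l$ trivially over
$\ZZ^k$. For a disk $D\subseteq\Sigma$, the map $\PB_m(D)\to\PB_m(\Sigma)$ is
injective \cite{PR}. The group $\pi_1(\Sigma)$ is free or a hyperbolic surface
group. So its non-trivial elements have cyclic centralizers, and its finitely
generated subgroups are undistorted.

A loop of configurations defines an element of $\B_n(\Sigma)$ once we choose a
\emph{connecting path} to the base configuration. Changing this path amounts to a
conjugation. We number the strands as is convenient for the loop at hand.

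\begin{lemma}\label{lem:thin}
If $\Sigma$ has boundary, then $\cd G\leq N$. In any case, if $g\in G$ satisfies
$\pi_l(g)\neq1$ for some $l$, then $\cd C_G(g)\leq N$.
\end{lemma}

\begin{proof}
The first claim follows from the iterated extension. For the second,
$\pi_l(C_G(g))$ is cyclic, and $\cd\ker\pi_l\leq n-1+k$.
\end{proof}

\subsection{Gapped and broad braids}

\begin{definition}[Gapped and broad vectors]\label{def:broad}
Consider $\RR^N$ with the maximum norm and a subspace $Z$. A \emph{$Z$-root} is a
root that vanishes on $Z$. A vector $z\notin Z$ is
\begin{enumerate}[(1)]
\item \emph{gapped} if every $Z$-root $\rho$ satisfies $\rho(z)=0$ or
$|\rho(z)|\geq\dist(z,Z)$,
\item \emph{broad} if for every $Z$-root $\rho'$ with $\rho'(z)\neq0$ there is a
$Z$-root $\rho$ with $\rho(z)\neq0$ whose support is disjoint from that of
$\rho'$.
\end{enumerate}
\end{definition}

Both properties, and also $\dist(z,Z)$, depend only on the restrictions of the
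coordinates to $Z+\RR z$. Let $g\in G$ satisfy $\pi_l(g)\neq1$ for some $l$, and
suppose that $g$ lies in a flat containing $Z$. All such flats lie in the thin
centralizer $C_G(g)$. So, by Lemma \ref{lem:agree}, \emph{whether $g$ is gapped or
broad does not depend on the flat}. Both properties are invariant under
conjugation in $G$.

\begin{lemma}\label{lem:circuit}
Let $n\geq3$, and let $\rho_0,\dots,\rho_n$ be linearly dependent roots on $\RR^N$,
any $n$ of which are independent. Let $Z$ be their common kernel. For $i<j$, let
$z_{ij}\notin Z$ be a vector on which all $\rho_l$ with $l\neq i,j$ vanish. Then
all $z_{ij}$ are gapped, and at least one of them is broad.
\end{lemma}

\begin{proof}
Let $V$ be the union of the supports. Form a graph on $V$ with one edge for each
$\rho_l$ whose support has two elements. This graph is connected, since the
dependence is minimal. So the coordinates indexed by $V$ have equal absolute
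values on $Z$. As the roots have rank $n$, it follows that $|V|=n$ or $|V|=n+1$.

Let $|V|=n$. Then $Z=\{x_a=0\text{ for }a\in V\}$, and the $Z$-roots are the roots
supported in $V$. The roots $\rho_l$ with $l\neq i,j$ cut out a line in $\RR^V$.
Their common kernel is a direct sum over the components of the graph that they
form. So the restriction of $z_{ij}$ to $V$ is supported on one component, where
its coordinates have a common absolute value $\ell=\dist(z_{ij},Z)$. The
$Z$-roots take values in $\{0,\pm\ell,\pm2\ell\}$ on $z_{ij}$, so $z_{ij}$ is
gapped. Now choose $i,j$ such that the other $n-1$ roots form a spanning tree.
Then $x_a(z_{ij})\neq0$ for all $a\in V$. Since $|V|\geq3$, the vector $z_{ij}$ is
broad.

Let $|V|=n+1$. After changing signs, $Z$ consists of the vectors that are
constant on $V$. The $Z$-roots are the forms $x_a-x_b$ with $a,b\in V$, and the
graph is a cycle. Removing the edges $\rho_i$ and $\rho_j$ leaves two arcs. The
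vector $z_{ij}$ is constant on each arc, and the two values differ by
$2\dist(z_{ij},Z)$. So $z_{ij}$ is gapped. Since $n+1\geq4$, we can choose $i,j$
such that both arcs have at least two vertices. Then $z_{ij}$ is broad.
\end{proof}

\subsection{Braids along a simple closed curve}

Let $\gamma\subseteq S$ be an oriented simple closed curve that is essential and
not boundary parallel in $S$. It cuts $S$ into one or two pairs of pants. Take
parallel copies $\gamma_1,\dots,\gamma_n$, numbered from left to right, put one
point on each, and choose any connecting path. Let $u_l$ be the braid that moves
the $l$-th point once around $\gamma_l$. These braids commute. We put
\[
z_{ij}(\gamma):=u_{i+1}u_{i+2}\cdots u_j\qquad\text{for }0\leq i<j\leq n.
\]

\begin{proposition}\label{prop:annulus}
For all $i<j$, every non-trivial power of $z_{ij}(\gamma)$ that lies in $G$ is
gapped. For some $i<j$, these powers are broad.
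\end{proposition}

\begin{proof}
The maps $\pi_l$ show that $\langle u_1,\dots,u_n\rangle\times\ZZ^k\cong\ZZ^N$. By
Lemma \ref{lem:thin}, its intersection $A$ with $G$ is a flat. Let $s_l$ be the
linear form on $E_A$ that records the exponent of $u_l$, and put
\[
t_0:=s_1,\qquad t_i:=s_{i+1}-s_i\quad(0<i<n),\qquad t_n:=-s_n.
\]
These forms sum to zero, any $n$ of them are independent, and their common kernel
is $Z$. Only $t_i$ and $t_j$ are non-zero on $z_{ij}(\gamma)$. By Lemma
\ref{lem:circuit}, it suffices to show that each $t_i$ is proportional to a root.
We do so by finding a flat $A'$ such that $A\cap A'=A\cap\ker t_i$ and $A$ branches
off $A'$. The intersection contains an element with non-trivial image under some
$\pi_l$. So both flats lie in a thin centralizer, and Proposition
\ref{prop:branch} applies.

Let $0<i<n$. The braid $u_iu_{i+1}$ carries a small disk containing the points $i$
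and $i+1$ around $\gamma$. The full twist $\sigma$ of the two points in this disk
commutes with $u_iu_{i+1}$ and with all $u_l$ for $l\neq i,i+1$. It has infinite
order and is killed by all $\pi_l$. Let $A'$ be generated by $A\cap\ker t_i$ and a
non-trivial power of $\sigma$ in $G$. On $A'$, the maps $\pi_i$ and $\pi_{i+1}$
give the same power of $\gamma$. These maps are coarsely Lipschitz, and
$\langle\gamma\rangle$ is undistorted in $\pi_1(\Sigma)$. So $d(g,A')$ grows
linearly in $|t_i(g)|$ for $g\in A$.

Let $i=0$. Remove from $S$ the annulus spanned by $\gamma_2,\dots,\gamma_n$. The
first point lies in a complementary pair of pants. Move it there along a loop
$\gamma'$ that does not commute with $\gamma$ in $\pi_1(\Sigma)$. The resulting
braid commutes with $u_2,\dots,u_n$. Let $A'$ be generated by $A\cap\ker t_0$ and
a non-trivial power of this braid in $G$. In the hyperbolic group
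$\pi_1(\Sigma)$, the distance from $\gamma^s$ to $\langle\gamma'\rangle$ grows
linearly in $|s|$. Applying $\pi_1$, we see that $A$ branches off $A'$. The case
$i=n$ is symmetric.
\end{proof}

\section{The obstruction}\label{sec:proof}

We keep the assumptions of Section \ref{sec:braids}. The plan is to compute the
coordinates of the braids $z_{ij}(\gamma)$ in other flats, which share a
hyperplane that does not depend on $\gamma$.

\subsection{Pushing a cluster of points}

Remove closed collars of the boundary components from $S$, and let $S^\circ$ be
the remaining open surface. Let $M_0:=(\RR^2\setminus\ZZ^2)/2\ZZ^2$. We identify
$S^\circ$ with $(\RR^2\setminus\ZZ^2)/\ZZ^2$ if $S$ is a one-holed torus, and with
$M_0/\{\pm1\}$ if $S$ is a four-holed sphere. In both cases $M_0$ covers
$S^\circ$. A closed Euclidean geodesic in a finite cover of $M_0$ projects to a
multiple of a simple closed curve in $S$ that is essential and not boundary
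parallel.

\begin{construction}[Cluster pushing]\label{con:push}
A \emph{type} $\tau$ consists of an integer $1\leq m\leq n$ and a distribution of
$n-m$ further points among the collars. There are finitely many types. Around
each $x\in M_0$, choose a Euclidean disk that embeds in $S^\circ$, with radius
depending continuously on $x$. Identify it with the unit disk $D$ by translation
and scaling. Putting $m$ points in this disk defines a continuous map
\[
M_0\times\Conf_m(D)\times\{\text{configurations of type $\tau$ in the collars}\}
\to\Conf_n(\Sigma).
\]
After choosing a connecting path, the first factor yields a homomorphism
\[
\kappa_\tau\colon\pi_1(M_0)\to\PB_n(\Sigma).
\]
Its image commutes with the subgroup $L_\tau$ generated by the following braids:
\begin{enumerate}[(1)]
\item the full twists of the first $2,3,\dots,m$ points in $D$,
\item the $n-m$ braids that move one point once around its collar, where the
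points in a collar lie on disjoint parallel circles.
\end{enumerate}
We have $L_\tau\cong\ZZ^{n-1}$. Indeed, the braids in (2) are detected by the maps
$\pi_l$, and those in (1) are independent in $\PB_m(D)\leq\PB_m(\Sigma)$. For a
strand $l$ of the cluster, $\pi_l$ kills $L_\tau$, and $\pi_l\kappa_\tau$ is the
injection $\pi_1(M_0)\to\pi_1(\Sigma)$.
\end{construction}

Let $F\leq\pi_1(M_0)$ be a finite index subgroup with $\kappa_\tau(F)\leq G$ for
all $\tau$, and let $M$ be the corresponding cover of $M_0$. It is a connected
square-tiled surface with the vertices removed. A \emph{closed geodesic} will mean
an oriented closed geodesic in $M$. We identify it with an element $h$ of its
conjugacy class in $F$ and write $\len(h)$ for its length.

Let $\mathcal K$ be the finite set of pairs
\[
(L,\kappa)=\bigl(G\cap g(L_\tau\times\ZZ^k)g^{-1},\;g\kappa_\tau g^{-1}\bigr),
\]
where $\tau$ is a type and $g$ runs through coset representatives of $G$ in
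$\widehat G$. Since $G$ is normal, $\kappa(F)\leq G$.

\begin{lemma}\label{lem:push}
Let $h$ be a closed geodesic.
\begin{enumerate}[\textup{(\arabic*)}]
\item For every $(L,\kappa)\in\mathcal K$, the braid $\kappa(h)$ is gapped.
\item For some $(L,\kappa)\in\mathcal K$, the braid $\kappa(h)$ is broad.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ run $r$ times around the simple curve $\gamma\subseteq S$. Arrange the
cluster on a short segment transverse to $\gamma$. Then $\kappa_\tau(h)$ moves its
$m$ points $r$ times along parallel copies of $\gamma$, and the other points are
stationary. Move each of the other points next to the annulus of these copies,
without entering it. If $i$ points arrive on the left, this shows that
$\kappa_\tau(h)$ is conjugate in $\widehat G$ to $z_{i,i+m}(\gamma)^r$.
Conversely, each side of $\gamma$ can be joined to a collar in
$S\setminus\gamma$. So every $z_{ij}(\gamma)^r$ arises in this way from some type.

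Thus each $\kappa(h)$ equals some $z_{ij}(\gamma)^r$ for a suitable connecting
path, and each $z_{ij}(\gamma)^r$ is conjugate in $G$ to some $\kappa(h)$. Both
claims now follow from Proposition \ref{prop:annulus}.
\end{proof}

\begin{lemma}\label{lem:thinL}
For $(L,\kappa)\in\mathcal K$, the centralizer $C_G(L)$ is thin.
\end{lemma}

\begin{proof}
If $\Sigma$ has boundary or $m<n$, this follows from Lemma \ref{lem:thin}. So let
$\Sigma$ be closed and $m=n$. By the Birman exact sequence, $\PB_n(\Sigma)$
consists of the pure mapping classes of the marked surface that become trivial
when the marked points are forgotten \cite[Section 9.1]{FM}. The group $L$
contains powers of the Dehn twists about nested curves $c_2,\dots,c_n$, where $c_j$
bounds a disk with $j$ marked points. A braid commuting with these powers
preserves each $c_j$.

The curves cut the disk bounded by $c_n$ into pairs of pants, counting marked
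points as holes. So the braid is a product of twists about $c_2,\dots,c_{n-1}$ and
a mapping class supported outside that disk. The latter becomes trivial in the
closed surface. Hence it lies in the disk-pushing subgroup $\pi_1(UT\Sigma)$,
where $UT\Sigma$ is the unit tangent bundle \cite[Section 4.2.5]{FM}. Thus
$C_G(L)$ has finite index in $\pi_1(UT\Sigma)\times\ZZ^{n-2}\times\ZZ^k$. Finally,
$\pi_1(UT\Sigma)$ is quasi-isometric to $\HH^2\times\RR$ \cite{Gersten}.
\end{proof}

\subsection{Almost additive functions on a square-tiled surface}

Choose a maximal tree in the graph dual to the square tiling of $M$. The remaining
edges give a free basis of $F$, with word length $|\cdot|$. A straight segment $s$
in $M$ with endpoints inside squares defines an element $[s]\in F$, by reading off
the sides that it crosses. We have $[ss']=[s][s']$ and $|[s]|\leq2\len(s)+2$. The
edge path of $s$ does not backtrack, so $|[s]|$ is also bounded below by a linear
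function of $\len(s)$ with positive slope.

\begin{definition}[Almost additive functions]
A function $\psi\colon F\to\RR$ is \emph{almost additive} if it is invariant under
conjugation, satisfies $\psi(h^m)=m\psi(h)$ for all $m\in\ZZ$, and for every
$\eps>0$ there is $C_\eps$ such that
\[
\Bigl|\psi(h_1\cdots h_m)-\sum_j\psi(h_j)\Bigr|\leq\sum_j(\eps|h_j|+C_\eps)
\qquad\text{for all }h_1,\dots,h_m\in F.
\]
\end{definition}

These functions form a vector space, and each of them is $O(|h|)$. We use the
theorem that the straight line flow on a connected square-tiled surface is ergodic
for the area measure in every direction of irrational slope \cite{Gutkin,Veech}.

\begin{lemma}\label{lem:flow}
Let $\psi$ be almost additive and $c>0$. Suppose that every closed geodesic $h$
satisfies $\psi(h)=0$ or $|\psi(h)|\geq c\len(h)$. Then each direction
$\theta\in S^1$ of irrational slope has a neighborhood such that $\psi$ vanishes on
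all closed geodesics with direction in this neighborhood.
\end{lemma}

\begin{proof}
Let $\mu$ be the normalized area measure, and let $\varphi^\theta_t$ be the flow in
direction $\theta$. For an integer $T\geq1$, let $s$ be the segment of length $T$
from $x$ in direction $\theta$, and put $f_T(x,\theta):=\psi([s])/T$. The functions
$f_T$ are uniformly bounded. Each is defined and locally constant outside a closed
set that meets every $M\times\{\theta\}$ in a null set. Hence
\[
\Psi_T(\theta):=\int_M f_T(x,\theta)\,d\mu(x)
\]
is continuous. Reversing segments shows that $\Psi_T(-\theta)=-\Psi_T(\theta)$.

By almost additivity, there are $\eps_T\to0$ such that
\begin{equation}\label{eq:birkhoff}
\Bigl|f_{mT}(x,\theta)-\frac1m\sum_{j=0}^{m-1}
f_T(\varphi^\theta_{jT}x,\theta)\Bigr|\leq\eps_T
\end{equation}
for all $m\geq1$, wherever the terms are defined. Integrating gives
$|\Psi_{mT}-\Psi_T|\leq\eps_T$, and so
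$|\Psi_T-\Psi_{T'}|\leq\eps_T+\eps_{T'}$. Thus $\Psi_T$ converges uniformly to a
continuous odd function $\Psi$.

Let $h$ be a closed geodesic with direction $\theta_h$ and normalized length measure
$\mu_h$. A long segment along $h$ represents a power of a conjugate of $h$ times a
bounded element. So $f_{mT}(x,\theta_h)\to\psi(h)/\len(h)$ as $m\to\infty$, for
$\mu_h$-almost all $x$. Integrating \eqref{eq:birkhoff} against $\mu_h$ yields
\begin{equation}\label{eq:closed}
\Bigl|\frac{\psi(h)}{\len(h)}-\int f_T(x,\theta_h)\,d\mu_h(x)\Bigr|\leq\eps_T.
\end{equation}

Now let $h_\nu$ be closed geodesics whose directions tend to a direction $\theta$ of
irrational slope. Let $\mu'$ be a weak limit of a subsequence of the $\mu_{h_\nu}$
on the compact surface with the vertices filled in. Its image on $\RR^2/\ZZ^2$ is
invariant under an irrational linear flow, so it is Lebesgue measure. Hence $\mu'$
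is absolutely continuous. In particular, the flow $\varphi^\theta$ is continuous
$\mu'$-almost everywhere, and $\mu'$ is invariant under it. By ergodicity,
$\mu'=\mu$. So the integrals in \eqref{eq:closed} converge to $\Psi_T(\theta)$, and
letting $T\to\infty$ gives
\begin{equation}\label{eq:limit}
\psi(h_\nu)/\len(h_\nu)\to\Psi(\theta).
\end{equation}

Every direction of rational slope carries closed geodesics. By \eqref{eq:limit} and
the hypothesis, $\Psi(\theta)=0$ or $|\Psi(\theta)|\geq c$ for irrational slopes. By
continuity, this holds for all $\theta$. An odd continuous function on the circle
has a zero, and the circle is connected. Hence $\Psi=0$. By \eqref{eq:limit}, all
closed geodesics $h$ with direction close to a given irrational one satisfy
$|\psi(h)|<c\len(h)$, and therefore $\psi(h)=0$.
\end{proof}

\subsection{The contradiction}

\begin{theorem}\label{thm:neg}
Let $\Sigma$ be a compact connected orientable surface with $\chi(\Sigma)<0$ that is
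not a pair of pants. For $n\geq3$ and $k\geq0$, no finite index subgroup of
$\B_n(\Sigma)\times\ZZ^k$ is coarsely injective.
\end{theorem}

\begin{proof}
Suppose otherwise, and use the notation above. We proceed in three steps. In the
first two, we fix $(L,\kappa)\in\mathcal K$ and a strand $l$ of its cluster.

\smallskip\noindent
\emph{Step 1. All but at most two coordinates are almost additive.}
For $1\neq h\in F$, the group $A_h:=L\times\langle\kappa(h)\rangle$ is isomorphic to
$\ZZ^N$ and contains $Z$. By Lemma \ref{lem:thinL}, all these groups are flats in
the thin centralizer $C_G(L)$. By Lemma \ref{lem:agree}, we can normalize their
coordinates $x_1^h,\dots,x_N^h$ so that the restrictions to $E_L$ do not depend on
$h$. This lets us regard a root as a linear form on every $E_{A_h}$ at once, and its
restriction to $E_L$ does not depend on $h$.

Let $h_0,h_1\in F$ not commute. Applying $\pi_l$, we see that $A_{h_0}$ branches off
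$A_{h_1}$ along $L$. By Proposition \ref{prop:branch}, there is a root $\rho'$ that
vanishes on $E_L$. So $\rho'$ is a $Z$-root, and $\rho'(\kappa(h))\neq0$ for all
$h\neq1$.

Let $a$ lie outside the support of $\rho'$. Then $e_a\in E_L$, so there is $c_a\in L$
with $x_a(c_a)>|x_b(c_a)|$ for all $b\neq a$. Put
\[
\psi_a(h):=x_a^h(\kappa(h))\quad\text{for }h\neq1,\qquad\psi_a(1):=0.
\]
The form $x_a^h$ is the only signed coordinate of $A_h$ that takes the value
$\|c_a\|$ on $c_a$. Hence $\psi_a$ is homogeneous and invariant under conjugation.
Apply Lemma \ref{lem:busemann} to $c_a$. By its first two parts,
\[
\psi_a(h_1\cdots h_m)\leq\sum_jb(\kappa(h_j))
\leq\sum_j\psi_a(h_j)+\sum_jq(\kappa(h_j)).
\]
Passing to inverses gives the corresponding lower bound. By its third part,
$q(\kappa(h))\leq\eps|h|+C_\eps$ for every $\eps>0$ and suitable $C_\eps$. So
$\psi_a$ is almost additive.

\smallskip\noindent
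\emph{Step 2. These coordinates satisfy the hypothesis of Lemma
\textup{\ref{lem:flow}}.}
Let $\rho$ be a $Z$-root whose support is disjoint from that of $\rho'$. The function
$\psi_\rho(h):=\rho(\kappa(h))$ is a signed sum of one or two functions $\psi_a$, so
it is almost additive.

The map $\pi_l$ is coarsely Lipschitz and kills $Z$, and $\pi_l\kappa$ is an
undistorted embedding of $F$. So there is $c>0$ such that
$\dist(\kappa(h),Z)\geq c\len(h)$ for all closed geodesics $h$. By Lemma
\ref{lem:push}(1), $\kappa(h)$ is gapped. We may read this off in the flat $A_h$, and
we get
\[
\psi_\rho(h)=0\quad\text{or}\quad|\psi_\rho(h)|\geq c\len(h).
\]

\smallskip\noindent
\emph{Step 3. Some closed geodesic gives no broad braid.}
There are finitely many pairs $(L,\kappa)\in\mathcal K$, and for each of them
finitely many roots $\rho$ as in Step 2. Fix a direction of irrational slope. By
Lemma \ref{lem:flow}, there is a closed geodesic $h$, with direction close to it, on
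which all the functions $\psi_\rho$ vanish.

For each $(L,\kappa)$, the $Z$-root $\rho'$ is non-zero on $\kappa(h)$, while all
$Z$-roots with support disjoint from that of $\rho'$ vanish on $\kappa(h)$. So none
of the braids $\kappa(h)$ is broad. This contradicts Lemma \ref{lem:push}(2).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Clearly (1) implies (2). Suppose that (3) fails. If $\Sigma$ is not the torus, then
(2) fails by Theorem \ref{thm:neg}. For the torus $T^2$, translating the first point
to the origin gives
\[
\PB_n(T^2)\cong\PB_{n-1}(T^2\setminus\mathrm{pt})\times\ZZ^2.
\]
Since $n-1\geq3$, Theorem \ref{thm:neg} for the one-holed torus shows that (2) fails.

Suppose that (3) holds. The braid group of the disk is a Garside group, and
$\B_n$ of the annulus has finite index in $\B_{n+1}$ of the disk. For the pair of
pants, the Birman exact sequence identifies $\B_n(\Sigma)$ with a finite index
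subgroup of the mapping class group of the sphere with $n+3$ punctures. The braid
group of the sphere maps onto the mapping class group of the sphere with $n$
punctures, with kernel of order two \cite[Section 9.1]{FM}. In all four cases, (1)
follows from Example \ref{ex:known}.
\end{proof}

Corollary \ref{cor:main} follows from Theorem \ref{thm:main} and Example
\ref{ex:known}.

\begin{example}\label{ex:arr}
Consider the real arrangement of $13$ hyperplanes in $\CC^4$ defined by
\[
y_0\prod_{1\leq i\leq3}y_i(y_i-y_0)(y_i+y_0)\prod_{1\leq i<j\leq3}(y_i-y_j).
\]
It is of fiber type. Its complement is the product of $\CC^*$ with the ordered
configuration space of three points in $\CC\setminus\{0,1,-1\}$. So its group is
$\ZZ\times\PB_3(\Sigma)$ for the four-holed sphere $\Sigma$. By Theorem
\ref{thm:neg}, this group is not virtually coarsely injective, and in particular it
is not virtually Helly.
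\end{example}

\subsection*{The case of two strands}

The hypothesis $n\geq3$ is essential in Lemma \ref{lem:circuit}. For the roots
$x_1$, $x_1-x_2$ and $x_2$ on $\RR^2$, none of the vectors $z_{ij}$ is broad, so the
argument gives no obstruction for $n=2$. We leave open whether $\B_2(\Sigma)$ is
coarsely injective for the surfaces in Theorem \ref{thm:neg}. A positive answer for
the one-holed torus would show that $\PB_3(T^2)$ is coarsely injective as well.

\begin{thebibliography}{99}

\bibitem{BG} P.~Bellingeri and E.~Godelle, \emph{Questions on surface braid groups},
arXiv:math/0503658.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{CCGHO} J.~Chalopin, V.~Chepoi, A.~Genevois, H.~Hirai and D.~Osajda,
\emph{Helly groups}, Geom. Topol. 29 (2025); arXiv:2002.06895.

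\bibitem{Dress} A.~W.~M. Dress, \emph{Trees, tight extensions of metric spaces, and
the cohomological dimension of certain groups}, Adv. Math. 53 (1984), 321--402.

\bibitem{FN} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. 10
(1962), 111--118.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{Gersten} S.~M. Gersten, \emph{Bounded cocycles and combings of groups},
Internat. J. Algebra Comput. 2 (1992), 307--326.

\bibitem{Gutkin} E.~Gutkin, \emph{Billiards on almost integrable polyhedral
surfaces}, Ergodic Theory Dynam. Systems 4 (1984), 569--584.

\bibitem{Haettel} T.~Haettel, \emph{Injective metrics on buildings and symmetric
spaces}, Bull. Lond. Math. Soc. 54 (2022); arXiv:2101.09367.

\bibitem{HHP} T.~Haettel, N.~Hoda and H.~Petyt, \emph{Coarse injectivity,
hierarchical hyperbolicity, and semihyperbolicity}, Geom. Topol. 27 (2023);
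arXiv:2009.14053.

\bibitem{HH} T.~Haettel and J.~Huang, \emph{New Garside structures and applications
to Artin groups}, arXiv:2305.11622.

\bibitem{Hoda} N.~Hoda, \emph{Crystallographic Helly groups}, Bull. Lond. Math. Soc.
55 (2023); arXiv:2010.07407.

\bibitem{HO} J.~Huang and D.~Osajda, \emph{Helly meets Garside and Artin}, Invent.
Math. 225 (2021), 395--426.

\bibitem{JL} M.~J{\o}rgensen and U.~Lang, \emph{A combinatorial higher-rank
hyperbolicity condition}, arXiv:2206.08153.

\bibitem{Lang} U.~Lang, \emph{Injective hulls of certain discrete metric spaces and
groups}, J. Topol. Anal. 5 (2013), 297--331.

\bibitem{PR} L.~Paris and D.~Rolfsen, \emph{Geometric subgroups of surface braid
groups}, Ann. Inst. Fourier 49 (1999), 417--472.

\bibitem{Veech} W.~A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein
series and an application to triangular billiards}, Invent. Math. 97 (1989),
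553--583.

\end{thebibliography}

\end{document}
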